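\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bx}{\mathbb X}
\newcommand{\xpq}{\bx_{p,q}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\sss}{S^2\!\times\! S^2}
\newcommand{\sst}{S^2\widetilde{\times}S^2}
\newcommand{\cp}{\mathbb C\mathrm P^2}
\newcommand{\cpbar}{\overline{\mathbb C\mathrm P}{}^2}

\title{Stable isotopy in small and in arbitrary four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every nonempty connected sum of copies of $\cp$ and $\cpbar$ contains infinitely many topologically isotopic, smoothly distinct $2$-spheres that become smoothly isotopic after one connected sum with $\sss$. We deduce a similar result for Brunnian families of links. We also show that every closed simply-connected smooth $4$-manifold, including $S^4$, contains such a family of closed oriented surfaces, if the surfaces are allowed to be disconnected.
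\end{abstract}

\maketitle

\section{Introduction}

Exotic behavior in dimension four tends to disappear under \emph{stabilization}, that is, connected sum with $\sss$. Wall \cite{wall2} proved this for simply-connected manifolds. It is also true for surfaces: topologically isotopic surfaces in a simply-connected $4$-manifold become smoothly isotopic after finitely many stabilizations \cite{galvin}. These theorems do not say how many stabilizations are needed, or which manifolds contain exotic surfaces in the first place.

Manifolds and isotopies are smooth unless we say otherwise, and manifolds are oriented. A \emph{surface} in a closed $4$-manifold is closed, oriented and embedded, but need not be connected.

\begin{definition}
Two surfaces in $X$ are \emph{equivalent} if a diffeomorphism of $X$ carries one to the other. Following \cite{AKMR}, they are \emph{strictly $1$-stably isotopic} if they are isotopic in $X\cs\sss$ but not in $X$.
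\end{definition}

The first explicit examples were found by Auckly, Kim, Melvin and Ruberman, in the manifolds
$$
\xpq \ = \ p\,\cp\cs q\,\cpbar .
$$
Their main theorem \cite[Theorem A]{AKMR} gives an infinite family of topologically isotopic, pairwise strictly $1$-stably isotopic spheres in $\xpq$ when $p\ge4$ is even and $q\ge5p$, and a pair when $p=2$ and $q\ge9$. Our first result covers every $\xpq$ other than $S^4$.

\begin{thm}\label{T:spheres}
For every $(p,q)\ne(0,0)$, the manifold $\xpq$ contains an infinite family $\{S_k\mid k\ge0\}$ of topologically isotopic, pairwise inequivalent $2$-spheres that are all isotopic in $\xpq\cs\sss$. In particular they are pairwise strictly $1$-stably isotopic. They are also all isotopic in $\xpq\cs\sst$.
\end{thm}

The spheres of \cite{AKMR} have square $+1$ and are distinguished by their blowdowns. Auckly, Kim, Melvin, Ruberman and Schwartz \cite{AKMRS} later proved that one stabilization suffices for any two homologous non-characteristic surfaces of the same genus with simply-connected complements. This enlarges the range of \cite{AKMR} whenever one has exotic copies of $\bx_{p-1,q}$ that become standard after summing with $\cp$, but it ties the range to the supply of such manifolds. Malech \cite{malech} proved one-stabilization results for several other constructions, among them twisted rim surgery.

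We use spheres of a different kind, whose complements have fundamental group $\bz_2$. They are connected sums of conics with copies of the roll spin of the $(-2,3,7)$ pretzel knot. In $\cp$ these spheres are due to Miyazawa \cite[Theorem 1.5]{miyazawa}, who distinguished them by Real Seiberg--Witten theory, and they are topologically isotopic by a theorem of Conway and Orson \cite{CO}. Passing from $\cp$ to $\xpq$ is routine given Baraglia's work \cite{baraglia}; see also \cite{JT}. What is new in Theorem~\ref{T:spheres} is the isotopy after one stabilization.

A family of ordered links is \emph{Brunnian} if corresponding proper sublinks are isotopic. Infinite Brunnian families of $m$-component links in $\xpq$ are constructed in \cite[Theorem B]{AKMR} when $p-m+1\ge4$ is even and $q\ge5(p-m+1)+2$. Their argument, applied to Theorem~\ref{T:spheres}, gives the following.

\begin{thm}\label{T:links}
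If $p\ge m\ge2$ and $q\ge1$, then $\xpq$ contains an infinite Brunnian family of topologically isotopic $m$-component links of spheres that are pairwise strictly $1$-stably isotopic.
\end{thm}

One would like to have no hypothesis at all on the ambient manifold. The difficulty is that nothing is known about the gauge theory of an arbitrary simply-connected $4$-manifold. We get around this by choosing a surface whose exterior has a double cover that embeds in a connected sum of two symplectic manifolds.

\begin{thm}\label{T:all}
Every closed simply-connected $4$-manifold $X$ contains an infinite family of topologically isotopic oriented surfaces that are pairwise strictly $1$-stably isotopic. Their exteriors are pairwise non-diffeomorphic.
\end{thm}

For $X=S^4$, exotic \emph{nonorientable} surfaces go back to \cite{FKV}. A recent preprint \cite{openai}, which we know only by its title, announces a smoothly knotted sphere with infinite cyclic knot group. Further exotic spheres are obtained in \cite{AP}, conditionally on announced results about homotopy $4$-spheres. Nothing here depends on those announcements. We know of no earlier result that gives exotic surfaces of any kind in every closed simply-connected $4$-manifold.

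\begin{remark}
The natural common strengthening of Theorems \ref{T:spheres} and \ref{T:all} would give \emph{spheres} in every closed simply-connected $4$-manifold. We do not prove this, even for $S^4$. The surfaces in Theorem~\ref{T:all} are disconnected, and we do not control their genus or their number of components, although only one component varies in the family.
\end{remark}

\subsection*{From stable equivalence to stable isotopy}
Round handle cobordisms often show that two manifolds, or two pairs, are diffeomorphic after summing with one $S^2$-bundle over $S^2$; see \cite{BS,kim}. Theorem~\ref{T:spheres} needs more. The diffeomorphism must be replaced by an isotopy, and our spheres have no dual spheres, so the light bulb argument of \cite{AKMRS} is not available. One must also control which bundle appears. Section~\ref{S:basic} deals with both points. Theorems \ref{T:spheres} and \ref{T:links} are proved in Section~\ref{S:spheres}, and Theorem~\ref{T:all} in Section~\ref{S:all}.

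\section{Some stable isotopies}\label{S:basic}

We begin with a standard observation.

\begin{lemma}\label{L:ball}
A diffeomorphism $g$ supported in a $4$-ball in the interior of a connected $4$-manifold carries every properly embedded surface $F$ to one that is isotopic to $F$ rel boundary.
\end{lemma}

\begin{proof}
Let $\phi_t$ be an ambient isotopy moving the ball off $F$. Then $\phi_tg\phi_t^{-1}$ is an isotopy from $g$ to a map that fixes $F$.
\end{proof}

For the rest of this section, $X$ is a closed simply-connected $4$-manifold.

\subsection*{Surgery on a circle}
Let $X_c$ denote the result of surgery on a framed circle $c\subset X$. Exactly one spin structure on a neighborhood of $c$ extends over the $D^2\times S^2$ that is glued in. If $D$ is a singular disk bounded by $c$, call the framing \emph{even for $D$} if this spin structure extends over $D$, and \emph{odd} otherwise. Changing $D$ by a class $x\in H_2(X)$ changes the parity by $x\cdot x$. Surgery on a small round circle gives $X\cs\sss$ if the framing is even for the flat disk, and $X\cs\sst$ if it is odd.

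\begin{lemma}\label{L:circle}
Let $F_0,F_1\subset X-c$ be surfaces that are isotopic in $X_c$. Suppose that $c$ bounds singular disks $D_i\subset X-F_i$ with $[D_0]=[D_1]\in H_2(X,c)$. Then $F_0$ and $F_1$ are isotopic in $X\cs\sss$ if the framing is even for $D_0$, and in $X\cs\sst$ if it is odd.
\end{lemma}

The case $D_0=D_1$ is used in \cite{malech}. We need to allow the two disks to differ.

\begin{proof}
Let $c_0$ be a round circle in a small ball disjoint from $F_0\cup F_1$. The disk $D_i$ gives a homotopy from $c$ to $c_0$ in $X-F_i$, which by general position can be taken to be a path $\omega_i$ of embeddings. Kosanovi\'c \cite{kosanovic} proved that $\pi_1\mathrm{Emb}(S^1,X)\cong H_2(X)$ for simply-connected $X$, a loop being detected by the class that it sweeps out. Since $[D_0]=[D_1]$, the paths $\omega_0$ and $\omega_1$ are homotopic rel endpoints through paths of embeddings.

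Lift $\omega_0$ to a path of embeddings of $S^1\times B^3$, starting at the given framing. Lifting the homotopy, we get a lift of $\omega_1$ that is homotopic to it rel endpoints. After shrinking all the tubes, the $i$th lifted path misses $F_i$. It therefore extends to an ambient isotopy fixing $F_i$, which ends at some diffeomorphism $\phi_i$. The restriction map $\mathrm{Diff}(X)\to\mathrm{Emb}(S^1\times B^3,X)$ is a fibration, so $\phi_0$ and $\phi_1$ are isotopic rel the tube about $c$. Hence they induce isotopic diffeomorphisms $\Phi_i\colon X_c\to X_{c_0}$, with $\Phi_i(F_i)=F_i$. Writing $\simeq$ for isotopy in $X_{c_0}$, we have
$$
F_0=\Phi_0(F_0)\ \simeq\ \Phi_0(F_1)\ \simeq\ \Phi_1(F_1)=F_1 .
$$
The framing of $c_0$ has the same parity for the flat disk as that of $c$ has for $D_0$.
\end{proof}

\subsection*{Twisting along a solid torus}
Let $\Delta$ be a flat disk in the interior of $B^3$, let $c=\partial\Delta$, and let $B^3_\epsilon$ be the result of $\epsilon$-surgery on $c$, where $\epsilon=\pm1$. Then $B^3_\epsilon\cong B^3$ rel boundary. Suppose that $S^1\times B^3$ is embedded in $S^4$, and that $K$ is a $2$-knot disjoint from the torus $S^1\times c$. Replacing $S^1\times B^3$ by $S^1\times B^3_\epsilon$ gives back $S^4$ and turns $K$ into a $2$-knot $K'$. We say that $K'$ is obtained from $K$ by a \emph{twist with linking number} $n=K\cdot(\mathrm{pt}\times\Delta)$. No condition is placed on how $K$ meets the solid torus $S^1\times\Delta$.

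\begin{proposition}\label{P:twist}
Let $S\subset X$ be a sphere, and let $K'$ be obtained from $K$ by a twist with linking number $n$. Suppose that the complements of $S\cs K$ and $S\cs K'$ have cyclic fundamental groups, and that $x\in H_2(X)$ satisfies $x\cdot S=n$. Then $S\cs K$ and $S\cs K'$ are isotopic in $X\cs\sss$ if $x\cdot x$ is odd, and in $X\cs\sst$ if $x\cdot x$ is even.
\end{proposition}

\begin{proof}
Put $F=S\cs K$. Taking $B^3$ to be a thin neighborhood of $\Delta$, we can form this sum away from $S^1\times B^3$, which then lies in a ball $\beta\subset X$. Let $X'$ be the result of replacing $S^1\times B^3$ by $S^1\times B^3_\epsilon$. There is a diffeomorphism $(X',F)\cong(X,S\cs K')$ equal to the identity outside $\beta$.

Let $\Omega$ be the trace of the surgery on $c$, a relative cobordism from $B^3$ to $B^3_\epsilon$ with a single $2$-handle. Form $\widehat X$ from $X$ by replacing $S^1\times B^3$ with the union of $\Omega$ and its mirror image, glued along both ends. This changes $X$ only near $S^1\times c$, so $F$ survives in $\widehat X$. Let $\widehat\beta\subset\widehat X$ be the region that replaces $\beta$. Doubling the cocore of the $2$-handle gives a sphere $U$, and doubling the core (extended down to $B^3$) gives a sphere $U'$. Both are disjoint from $F$. Surgery on $U$ gives $X$, and surgery on $U'$ gives $X'$. Thus $\widehat X=X_c$ with belt sphere $U$, where the framing of $c$ is odd for $\Delta$.

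We claim that $U$ and $U'$ are isotopic in $\widehat\beta$. Cap off the core with $\Delta$, and the cocore with a disk in $B^3_\epsilon$, to get spheres $e$ and $e'$, pushed into the interior of $\Omega$. Now $\Omega$ is a punctured $\pm\cp$ with its standard $2$-handle, and $e$ and $e'$ are projective lines, so they are isotopic in $\Omega$. Let $\bar e$ and $\bar e'$ be their mirror images with reversed orientations. By construction $U'$ is a connected sum of $e$ and $\bar e$, by a tube crossing the end $B^3$. Likewise $U$ is a connected sum of $e'$ and $\bar e'$, by a tube crossing the other end. After an isotopy, therefore, both are connected sums of $e$ and $\bar e$ along arcs in $\widehat\beta$. The complement of $e\cup\bar e$ in $\widehat\beta$ is simply-connected, because $\widehat\beta$ is simply-connected and these spheres have square $\pm1$. So the sum does not depend on the arc \cite[Assertion 2.1]{AKMR}, and the claim follows.

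Let $\phi$ be the end of an ambient isotopy, supported in $\widehat\beta$, that carries a tubular neighborhood of $U'$ to one of $U$ by a bundle map. Then $F''=\phi(F)$ misses $U$. It is therefore a sphere in $X-c$, and it is isotopic to $F$ in $X_c$. Moreover $\phi$ induces a diffeomorphism $(X',F)\to(X,F'')$ equal to the identity outside $\beta$. By Lemma~\ref{L:ball}, $F''$ is isotopic in $X$ to $S\cs K'$.

It remains to find the disks for Lemma~\ref{L:circle}. Since $F$ and $F''$ are homologous in $X_c$, we have $F''\cdot\Delta=F\cdot\Delta=n$. So the class $[\Delta]-x\in H_2(X,c)$ has intersection number zero with both spheres, and comes from both $H_2(X-F,c)$ and $H_2(X-F'',c)$. In a space with cyclic fundamental group, every null-homologous loop is null-homotopic and every class in $H_2$ is spherical. Hence $[\Delta]-x$ is represented by a singular disk in each complement. The framing is even for these disks exactly when $x\cdot x$ is odd.
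\end{proof}

\section{Roll-spun knots and the proofs of Theorems \ref{T:spheres} and \ref{T:links}}\label{S:spheres}

\subsection*{Twist-roll spinning}
We recall Litherland's construction \cite{litherland}. Let $J\subset S^3$ be a knot with tubular neighborhood $\nu J$, exterior $E_J$, meridian $\mu$ and longitude $\lambda$. For $w=\mu^m\lambda^n$, let $t_w$ be the Dehn twist along a collar of $\partial E_J$ in the direction $w$, extended over $S^3$ by the identity. The mapping torus of $t_w$ contains $S^1\times J$. Surgery of this pair along $S^1\times\{y\}$, for $y\in J$, gives a $2$-knot $K(J,w)\subset S^4$, the $m$-twist $n$-roll spin of $J$. It depends only on the isotopy class of $t_w$ rel $\nu J$. Its group is obtained from $\pi_1(E_J)$ by making $w$ central.

A roll does not preserve a crossing disk, so the next lemma requires an argument.

\begin{lemma}\label{L:crossing}
Let $c\subset E_J$ be unknotted in $S^3$. Suppose that $\pm1$ surgery on $c$ turns $J$ into $J'$ and $w$ into $w'$. Then $K(J',w')$ is obtained from $K(J,w)$ by a twist with linking number $\pm\mathrm{lk}(c,J)$.
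\end{lemma}

\begin{proof}
We may assume that $t_w$ is the identity on $\nu c$. Then $S^1\times\nu c$ lies in the complement of $K(J,w)$, and performing the Dehn surgery in each slice gives $K(J',w')$. We must show that $S^1\times\nu c$ extends to a copy of $S^1\times B^3$, in such a way that the longitude of $c$ bounds the disk $\Delta$ in each slice.

Let $O=S^1\times D^2$ be the exterior of $c$. The restriction of $t_w$ to $O$ is isotopic to the identity rel $\partial O$, because the translations of the torus $\partial E_J$ extend to rotations of $\nu J$. Its mapping torus is therefore $S^1\times O=T^2\times D^2$. The surgery circle has degree one on the first factor. Since homotopic circles in a $4$-manifold are isotopic, we may assume that it is $\alpha\times\{0\}$, where $\alpha=\{(\theta,j\theta)\}\subset T^2$ for some integer $j$. If $\alpha'$ is a parallel copy of $\alpha$ in $T^2$, then $\alpha'\times D^2$ misses the surgery circle, so it lies in $S^4$. It meets each slice of $S^1\times\nu c$ in a longitude. Adding a thickening of it to $S^1\times\nu c$ gives the required $S^1\times B^3$. The linking number of the twist is the class of $c$ in the first homology of the $2$-knot complement, which is $\pm\mathrm{lk}(c,J)$.
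\end{proof}

From now on, $P$ is the $(-2,3,7)$ pretzel knot and $K=K(P,\lambda)$ is its roll spin. The first assertion below is due to Miyazawa \cite{miyazawa}.

\begin{proposition}\label{P:roll}
Let $S$ be a sphere in a closed simply-connected $4$-manifold $X$, with $\pi_1(X-S)\cong\bz_2$. Then $\pi_1(X-S\cs K)\cong\bz_2$, and $S\cs K$ is isotopic to $S$ in $X\cs\sst$. If some class $x$ of odd square satisfies $x\cdot S=2$, then they are also isotopic in $X\cs\sss$.
\end{proposition}

\begin{proof}
Call a $2$-knot \emph{good} if its group becomes $\bz_2$ when the relation $\mu^2=1$ is imposed. By van Kampen's theorem, summing $S$ with a good $2$-knot does not change the group of the complement. If $m$ is odd then $K(J,\mu^m)$ is good for every $J$, since $\mu$ becomes central. The knot $K$ is also good. Indeed $\mu^{18}\lambda$ becomes central, and the quotient by this element is cyclic because $18$-surgery on $P$ is a lens space \cite{FS80}; so the group becomes abelian.

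We join $K$ to the unknot by twists through good $2$-knots. A crossing in a knot diagram can be viewed as either a vertical or a horizontal half twist. It can therefore be changed by $\pm1$ surgery on either of two unknots, one with linking number $n=0$ and one with $n=\pm2$. The surgery takes $\mu$ to $\mu$ and $\lambda$ to $\lambda\mu^{\pm n^2}$.

One crossing change turns $P$ into the $(-2,3,5)$ pretzel knot, which is the torus knot $T(3,5)$. By Lemma~\ref{L:crossing}, one twist turns $K$ into $K(T(3,5),\lambda\mu^j)$ with $j\in\{0,\pm4\}$. The exterior of $T(3,5)$ has a circle action whose orbits on the boundary represent $\lambda\mu^{15}$. This action gives an isotopy rel boundary from $t_{\lambda\mu^{15}}$ to the identity, so
$$
K(T(3,5),\lambda\mu^j)\ =\ K(T(3,5),\mu^{j-15}),
$$
as in \cite{litherland}. The exponent $j-15$ is odd. Now unknot $T(3,5)$ by crossing changes. Each $2$-knot along the way has the form $K(J,\mu^{j-15})$, and so is good, and the last one is trivial.

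Apply Proposition~\ref{P:twist} at each step. Using twists with linking number $0$ and the zero class gives an isotopy in $X\cs\sst$. Using twists with linking number $\pm2$ and the classes $\pm x$ gives one in $X\cs\sss$.
\end{proof}

\subsection*{The Real degree}
Let $S\subset X$ be as in Proposition~\ref{P:roll}. The double cover $Y$ of $X$ branched along $S$ is simply-connected. Let $\iota$ be the covering involution, and suppose that $b^+(Y)=b^+(X)$. Then the $(-1)$-eigenspace of $\iota^*$ on $H^2(Y)$ is negative definite, so the set $\mathcal C(S)$ of characteristic classes $\kappa$ with $\iota^*\kappa=-\kappa$ and $\kappa^2=\sigma(Y)$ is finite. We use three facts from Real Seiberg--Witten theory.
\begin{enumerate}
\item Each $\kappa\in\mathcal C(S)$ determines a Real spin$^c$ structure, and so an integer $|\deg(Y,\kappa)|$, which is invariant under orientation preserving equivariant diffeomorphisms. This integer is odd \cite[Propositions 1.9 and 2.2]{baraglia}.
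\item The degree is multiplicative under equivariant connected sum at fixed points \cite[Theorem 1.11]{baraglia}.
\item The double cover of $S^4$ branched along $K$ is a homotopy sphere, and its degree has absolute value $3$ \cite{miyazawa}.
\end{enumerate}
If $\mathcal C(S)$ is nonempty, let $d(S)$ be the maximum of $|\deg(Y,\kappa)|$ over $\mathcal C(S)$. The three facts give
\begin{equation}\label{E:degree}
d(S)\ne0\qquad\text{and}\qquad d(S\cs K)=3\,d(S).
\end{equation}

\subsection*{Proof of Theorem \ref{T:spheres}}
Reversing orientation if necessary, assume that $p\ge1$. Let $C\subset\cp$ be a smooth conic. Let $S_0\subset\xpq$ be the connected sum of the conics in the $p$ copies of $\cp$, and put
$$
S_k\ =\ S_0\cs kK .
$$
The complement of $S_0$ has group $\bz_2$, and a line $x$ in one copy of $\cp$ satisfies $x\cdot x=1$ and $x\cdot S_0=2$. By Proposition~\ref{P:roll} and induction, the complement of every $S_k$ has group $\bz_2$, and the $S_k$ are all isotopic in $\xpq\cs\sss$ and in $\xpq\cs\sst$.

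Conway and Orson \cite{CO} proved that homologous locally flat spheres in $\cp$ whose complements have group $\bz_2$ are topologically ambiently isotopic. This gives a homeomorphism $(\cp,C)\to(\cp,C\cs kK)$ that acts trivially on homology. By uniqueness of normal bundles and of embedded balls \cite{FQ}, we may take it to be the identity on a ball centered at a common point of the two spheres, and on a ball disjoint from them. It then extends by the identity to a homeomorphism of $\xpq$ that carries $S_0$ to $S_k$ and acts trivially on homology. Such a homeomorphism is topologically isotopic to the identity \cite{perron,quinn,GGHKP}.

The double cover of $\cp$ branched along $C$ is $\sss$. So the cover of $\xpq$ branched along $S_0$ is $Y=p(\sss)\cs2q\,\cpbar$, where $\iota$ exchanges the copies of $\cpbar$ in pairs. Thus $b^+(Y)=p$. If $e_1,\dots,e_q$ are exceptional classes, one from each pair, then $\sum(e_i-\iota^*e_i)$ belongs to $\mathcal C(S_0)$. By \eqref{E:degree}, the numbers $d(S_k)=3^kd(S_0)$ are distinct. An equivalence between two of the spheres would preserve the orientation of $\xpq$, since they have square $4p\ne0$, and would therefore preserve $d$. So the spheres are pairwise inequivalent. \qed

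\subsection*{Proof of Theorem \ref{T:links}}
Take the spheres $S_k\subset\bx_{p-m+1,q}$. Sum with $m-1$ copies of $\cp$ away from them, and let $\ell_2,\dots,\ell_m$ be lines in the new summands. Consider the links $(S_k,\ell_2,\dots,\ell_m)$ in $\xpq$. They are pairwise inequivalent, as one sees by blowing down the lines. They are topologically isotopic by the argument above. An isotopy of spheres can be made to miss finitely many points, so the links are isotopic in $\xpq\cs\sss$.

Corresponding sublinks that omit the first component are equal. If a sublink omits $\ell_i$, then the $\cp$ containing $\ell_i$ and one $\cpbar$ form a summand $\sst$ disjoint from it. Such sublinks are isotopic by Proposition~\ref{P:roll}, applied in $\bx_{p-m+1,q-1}$. \qed

\section{Surfaces in arbitrary $4$-manifolds and the proof of Theorem \ref{T:all}}\label{S:all}

We first describe a local knotting operation that is trivial both topologically and after one stabilization. In a double branched cover of $X$ it becomes knot surgery. Surgery on suitable spheres turns this cover into a manifold in which knot surgery can be detected. Finally we record those spheres as extra components of a surface in $X$.

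\subsection*{Knotting a pair of annuli}
Let $a$ be the vertical diameter of $B^3$, and $r_\theta$ the rotation about it. For a knot $J$, let $a_J$ be the arc obtained by tying $J$ into the middle of $a$, and put
$$
\Lambda_J\ =\ \{(\theta,r_\theta y)\mid \theta\in S^1,\ y\in a_J\}\ \subset\ S^1\times B^3 .
$$
Frame this annulus by transporting the zero framing of $a_J$ by $r_\theta$ and then turning it back through the angle $\theta$. Near the boundary this is the product framing of $\Lambda=S^1\times a$. Let $G_J$ consist of two oppositely oriented pushoffs of $\Lambda_J$, and define $G$ from $\Lambda$ in the same way. Replacing $G$ by $G_J$ is a twisted form of Finashin's annulus rim surgery \cite{finashin}.

Let $\gamma=S^1\times\{z\}$, where $z$ lies on the equator of $\partial B^3$, and give $\gamma$ the product framing. Attaching a $2$-handle $h$ along $\gamma$ gives a $4$-ball $N=(S^1\times B^3)\cup h$.

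\begin{lemma}\label{L:zeeman}
The surfaces $G_J$ and $G$ are isotopic rel boundary in $N$.
\end{lemma}

\begin{proof}
Write $S^4=(S^1\times B^3)\cup(D^2\times S^2)$. Adding the two disks $D^2\times\partial a$ to $\Lambda_J$ gives the $1$-twist spin of $J$, which is unknotted by Zeeman's theorem \cite{zeeman}. So an orientation preserving diffeomorphism $f$ of $S^4$ carries this oriented sphere to the one formed from $\Lambda$. The complement of $N$ is a regular neighborhood of the two disks and an arc joining them.

We adjust $f$, always carrying one sphere to the other, until it is the identity on this neighborhood. First make it the identity near the two disks. The group of the unknot is generated by a meridian, so after rotating the normal planes along one disk we can make the image of the arc homotopic, and hence isotopic, to the arc. The remaining ambiguity is a framing of the arc, in $\pi_1SO(3)$, and it is removed by rotating one disk in its own plane.

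Lemma~\ref{L:ball} now gives an isotopy from $\Lambda_J$ to $\Lambda$ rel boundary in $N$. A framing of the annulus rel boundary is determined by the linking number of the annulus with a pushoff of a spanning arc, closed up by a fixed arc in $\mathrm{pt}\times\partial B^3$. This number is zero for both annuli, so the isotopy can be taken to respect the framings.
\end{proof}

Juh\'asz, Miller and Zemke \cite{JMZ} observed that a topological disk is enough to make an argument of this kind work topologically. We get our disks from Casson handles, and use the following facts \cite{freedman,gompf84}. Every Casson handle embeds in the standard $2$-handle, and any two Casson handles contain a common one; these embeddings preserve the framed attaching circle. Each finite tower of a Casson handle is a boundary sum of copies of $S^1\times B^3$. Finally, a Casson handle is homeomorphic to an open $2$-handle rel its attaching region.

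Fix a Casson handle $CH\subset h$, to be specified below. By compactness, some finite tower $\mathcal T\subset CH$ contains a topological $2$-handle attached along $\gamma$. Put
$$
Q\ =\ (S^1\times B^3)\cup\mathcal T\ \subset\ N .
$$

\begin{lemma}\label{L:local}
Let $Q$ be embedded in a closed simply-connected $4$-manifold $X$, and let $L\subset X$ be a surface with $L\cap Q=G$. Let $L_J$ be obtained from $L$ by replacing $G$ with $G_J$. Then $L_J$ is topologically isotopic to $L$ in $X$, and smoothly isotopic to $L$ in $X\cs\sss$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{L:zeeman}, applied in the topological copy of $N$ inside $Q$. For the second, push $\gamma$ with its framing into the interior of $\mathcal T$, and call the result $c$. After surgery on $c$ there is a smooth $2$-handle attached along $\gamma$, disjoint from $L$ and $L_J$. So these surfaces are isotopic in $X_c$, again by Lemma~\ref{L:zeeman}. The first stage of $\mathcal T$ gives a singular disk bounded by $c$ and missing both surfaces. The framing is even for this disk, as one sees from the embedding $\mathcal T\subset h$. Now apply Lemma~\ref{L:circle}.
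\end{proof}

\subsection*{Symplectic models}

\begin{lemma}\label{L:models}
For every integer $s$ there are simply-connected spin symplectic $4$-manifolds with signature $16s$ and arbitrarily large $b^+\equiv3\pmod4$. Each contains a torus $T$ of square zero that is a fiber in a cusp neighborhood and has simply-connected complement.
\end{lemma}

\begin{proof}
There is a simply-connected spin symplectic manifold $Z_+$ of positive signature that contains a symplectic torus of square zero with simply-connected complement; see \cite{park}, and also \cite[Lemma 4]{FHP}. Form the symplectic sum of the elliptic surface $E(2v)$ with $2u$ copies of $Z_+$, along $2u$ different fibers, where $u,v\ge1$. With suitable gluings the result is spin \cite{gompf95}. It is simply-connected, and so is the complement of another fiber $T$. The signature is $2u\,\sigma(Z_+)-16v$. The number $(1+b^+)/2$ is additive under these sums, so it is even. Take $u$ large and solve for $v$.
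\end{proof}

\subsection*{Surgery in the branched cover}
Embed $N$ in $S^4$. Cap off $\partial G$ with a connected Seifert surface pushed into the complementary ball, to get a connected surface $F\subset S^4$. Let $Y_0$ be the double cover of $S^4$ branched along $F$. It is cut out of $S^4\times\mathbb C$ by a single complex equation, so it is stably parallelizable. In particular it is spin and has signature zero. The preimage of $S^1\times B^3$ is a copy of $T^2\times D^2$. The preimage $\widetilde Q$ of $Q$ is obtained from this by attaching copies of $\mathcal T$ along the two lifts $\gamma_1,\gamma_2$ of $\gamma$.

The manifold $M=Y_0-\mathrm{int}\,\widetilde Q$ is simply-connected. To see this, note that $Q\cong\mathcal T$ has a $1$-dimensional spine, so $S^4-Q$ is simply-connected. Since $S^4-Q$ is the union of $h-\mathcal T$ and a ball, glued along the belt region of $h$, the belt circle normally generates $\pi_1(h-\mathcal T)$. Now $M$ is formed by attaching two copies of $h-\mathcal T$, along their belt regions, to the double cover of a ball branched along a pushed-in connected Seifert surface. That cover is simply-connected, and the claim follows.

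Now let $X$ be any closed simply-connected $4$-manifold. Regard $F$ and $Q$ as lying in $S^4\cs X=X$.

\begin{proposition}\label{P:surgery}
One can choose $CH$, and add trivial handles to $F$ away from $N$, so that the double cover $Y$ of $X$ branched along $F$ contains disjoint spheres $A_1,\dots,A_r$ of square zero with the following properties.
\begin{enumerate}
\item[(a)] The $A_i$ are disjoint from $\widetilde Q$, and orthogonal to the two copies of $H_2(X)$ in $H_2(Y)$.
\item[(b)] Surgery on the $A_i$ gives $Z_0\cs Z_1$, where $Z_0$ and $Z_1$ are simply-connected and symplectic with $b^+\equiv3\pmod4$. Here $Z_0$ is as in Lemma~\ref{L:models}, and $T^2\times D^2\subset\widetilde Q$ becomes a tubular neighborhood of $T\subset Z_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $Z_0$ from Lemma~\ref{L:models} with signature zero. Identify $T^2\times D^2\subset Y_0$ with $\nu T$, preserving orientations and spin structures. This is possible because changes of normal framing act transitively on the spin structures of $T^2\times D^2$. The circles $\gamma_i$ bound immersed disks $d_i$ in the simply-connected manifold $W=Z_0-\mathrm{int}\,\nu T$. The numbers $d_i\cdot d_i$, measured with the framings of the $\gamma_i$, are even, because the spin structure of $Y_0$ extends over the lifts of $h$.

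The intersection form of $W$, modulo its radical, is a sum of $b^+(Z_0)-1\ge2$ hyperbolic planes. Choose orthogonal hyperbolic pairs $(a_1,b_1)$ and $(a_2,b_2)$ in $H_2(W)$, and alter the $d_i$ to be orthogonal to all four classes. Then replace $d_1$ and $d_2$ by immersed disks in the classes
$$
d_1+a_1-\tfrac12(d_1\cdot d_1)\,b_1\qquad\text{and}\qquad d_2+a_2-\tfrac12(d_2\cdot d_2)\,b_2-(d_1\cdot d_2)\,b_1 .
$$
We now have $d_i\cdot d_j=0$, $b_i\cdot d_j=\delta_{ij}$ and $b_i\cdot b_i=0$ for all $i$ and $j$. Under these conditions, Casson's embedding theorem \cite[Theorem 3.1]{freedman} gives disjoint Casson handles in $W$ attached along the framed circles $\gamma_1$ and $\gamma_2$. Let $CH$ be a Casson handle contained in both.

With this choice, $\widetilde Q$ embeds in $Z_0$ as well as in $Y_0$. The two spin structures that it inherits agree. Indeed they agree on $T^2\times D^2$, and both extend over the two copies of $CH$, which are simply-connected. Put $M'=Z_0-\mathrm{int}\,\widetilde Q$, a connected manifold. Then $M\cup-M'$ is a closed spin manifold of signature zero, so it bounds a spin $5$-manifold, which can be made simply-connected by surgery. View this as a relative cobordism from $M$ to $M'$. After handle trading it has only $2$- and $3$-handles. Since $M$ is simply-connected and the cobordism is spin, the middle level is $M\cs n(\sss)$ for some $n$. Thus $Z_0$ is obtained from $Y_0\cs n(\sss)$ by surgery on spheres disjoint from $\widetilde Q$.

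Next use Lemma~\ref{L:models}, followed by blowups if $X$ is odd, to find $Z_1$ with the same signature and parity as $X\cs X$, and with larger $b^+$. Its intersection form is that of $X\cs X\cs j(\sss)$ for some $j\ge1$. By Wall's theorems \cite{wall1,wall2}, for some $n'$ there is a diffeomorphism
$$
X\cs X\cs(j+n')(\sss)\ \cong\ Z_1\cs n'(\sss)
$$
that identifies the homology of the last $n'$ summands on the two sides. So $Z_1$ is obtained from the left side by surgery on $n'$ spheres orthogonal to $H_2(X\cs X)$.

Adding a trivial handle to $F$ sums the branched cover with $\sss$. After adding $n+j+n'$ of them we have
$$
Y\ =\ \bigl(Y_0\cs n(\sss)\bigr)\cs\bigl(X\cs X\cs(j+n')(\sss)\bigr),
$$
and the two collections of spheres together are the $A_i$.
\end{proof}

Let $\iota$ be the covering involution of $Y$ and $R$ its fixed surface. The orthogonal complement of the two copies of $H_2(X)$ is the second homology of a double branched cover of $S^4$, so $\iota$ acts on it by $-1$. It contains the classes $[A_i]$ and the invariant class $[R]$. Therefore
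\begin{equation}\label{E:homology}
[R]=0,\qquad[\iota A_i]=-[A_i],\qquad A_i\cdot\iota A_j=0 .
\end{equation}

Replacing $G$ by $G_J$ changes $Y$ to a manifold $Y_J$, in which \eqref{E:homology} holds for the same reason. The change takes place inside $T^2\times D^2$, and can be described as follows. The complement in $S^1\times B^3$ of a tubular neighborhood of $\Lambda_J$ containing $G_J$ is $S^1\times E_J$. The cover is trivial over this set, since $\gamma$ and the meridian of $\Lambda_J$ both have linking number zero with the branch surface. When $J$ is trivial, its two lifts are neighborhoods of tori parallel to $T^2\times\{0\}$. So $Y_J$ is obtained by replacing each of these neighborhoods with $S^1\times E_J$, where the longitude of $J$ is glued to the meridian of the torus. This is knot surgery \cite{FS98} on two parallel tori. Let $Z_J$ be the result of the same two knot surgeries in $\nu T\subset Z_0$. Then surgery on the $A_i$ turns $Y_J$ into $Z_J\cs Z_1$.

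\subsection*{Recording the spheres in $X$}
The images of the $A_i$ in $X$ meet each other and the branch surface. We remove these intersections by the following operation.

Suppose that two oriented surfaces $\Sigma$ and $\Sigma'$ in a connected $4$-manifold meet transversely at two points of opposite sign, and that both points lie on the same component of $\Sigma$. Delete small balls about the two points. Glue the two boundary spheres by a linear map that matches $\Sigma$ with $\Sigma$ and $\Sigma'$ with $\Sigma'$, reversing the orientations of both circles. Since the signs are opposite, this map also reverses the orientation of the $3$-sphere. Call this \emph{bridging} the two points. It removes the two intersections, adds an orientable handle to $\Sigma$, and sums the ambient manifold with $S^1\times S^3$. It changes neither $H_2$ nor the classes of the surfaces.

The pair formed by the manifold and $\Sigma$ changes by connected sum with $(S^1\times S^3,S^1\times S^1)$, performed near an arc in $\Sigma$ joining the two points. Surgery of the pair along the circle $S^1\times\mathrm{pt}$, which lies on the surface, undoes this change. Hence:
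\begin{equation}\label{E:embed}
\textit{The exterior of $\Sigma$ after bridging embeds in the complement of $\Sigma$ before bridging.}
\end{equation}
This embedding is the identity away from the arc.

\begin{proposition}\label{P:link}
There are an embedding $Q\subset X$ and a surface $L\subset X$ with $L\cap Q=G$ that have the following property. For every knot $J$, the exterior of $L_J$ has a double cover $V_J$ that embeds in $Z_J\cs Z_1$. The image contains a parallel copy of $T$, and a surface whose intersection number with $T$ is $1$.
\end{proposition}

\begin{proof}
Put $A=\bigcup A_i$. All the changes below take place away from $\widetilde Q$, so they can be made in every $Y_J$ at once.

First isotope $A$ so that it meets $R$ transversely, along $\iota$-invariant normal disks. By \eqref{E:homology}, the points of each $A_i\cap R$ can be arranged in pairs of opposite sign. Bridge each pair. Near such a point, $\iota$ acts by $+1$ on the plane of $R$ and by $-1$ on the plane of $A$, so the gluing maps commute with $\iota$. We obtain a manifold with an involution, in which the new $A$ misses the new $R$.

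Next perturb $A$ so that its image in the quotient is self-transverse. By \eqref{E:homology}, the signs of the points in each set $A_i\cap\iota A_j$ sum to zero. The involution carries this set to $A_j\cap\iota A_i$, preserves signs, and fixes none of the points. So there is an $\iota$-invariant way to arrange the points of each set in pairs of opposite sign, and no pair is carried to itself. Bridge all these pairs equivariantly.

Call the resulting manifold $Y'$. It contains disjoint connected oriented surfaces $R'$, $A_i'$ and $\iota A_i'$. Each bridge of the first kind, and each $\iota$-orbit of bridges of the second kind, sums the quotient with $S^1\times S^3$. So $Y'/\iota\cong X\cs t(S^1\times S^3)$ for some $t$. The images of $R'$ and of the $A_i'$ are disjoint embedded oriented surfaces in this quotient. By general position, the $t$ circles $S^1\times\mathrm{pt}$ can be moved off these surfaces and off $Q$. Surgery on the circles gives back $X$. Let $L\subset X$ be the union of these surfaces and the $t$ belt spheres of the surgeries. Then $L\cap Q=G$.

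The exterior of $L_J$ in $X$ is the exterior of the surfaces and circles in $Y_J'/\iota$. Let $V_J$ be its preimage in $Y_J'$. Then $V_J$ lies in the exterior of $\bigcup A_i'$. Every bridge joins two points on the same component of $A$. So repeated use of \eqref{E:embed} embeds $V_J$ in $Y_J-A$, and hence in $Z_J\cs Z_1$. This embedding is the identity over $Q$. Its image contains a parallel copy of $T$, namely a lift of the product of $S^1$ with the equator of $B^3$.

Knot surgery preserves the intersection form, so there is a surface in $Z_J$ whose intersection number with $T$ is $1$. Moving it off the circles dual to the $A_i$ gives a class $u\in H_2(Y_J)=H_2(Y'_J)$ with $u\cdot T=1$ and $u\cdot A_i=0$. By \eqref{E:homology}, $u$ has intersection number zero with each of the connected surfaces $R'$, $A_i'$ and $\iota A_i'$. Tubing along these surfaces, we can represent $u$ by a surface in $V_J$.
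\end{proof}

\subsection*{Proof of Theorem \ref{T:all}}
Take $L$ from Proposition~\ref{P:link}. For $J=T(2,2k+1)$, write $L_k=L_J$ and $V_k=V_J$. By Lemma~\ref{L:local}, the $L_k$ are all topologically isotopic in $X$ and smoothly isotopic in $X\cs\sss$. It remains to show that their exteriors fall into infinitely many diffeomorphism types.

We first bound the genus of surfaces in $V_k$. The knot surgery formula \cite{FS98}, applied twice, gives
$$
SW_{Z_J}\ =\ SW_{Z_0}\cdot\Delta_J(e^{2T})^2,\qquad\text{where}\quad\Delta_J(t)=t^k-t^{k-1}+\dots+t^{-k}.
$$
The canonical classes $\kappa_0$ of $Z_0$ and $\kappa_1$ of $Z_1$ have Seiberg--Witten invariant $\pm1$ \cite{taubes}. Reduce the formula mod $2$, and take the two extreme terms in the coset $\kappa_0+2\bz T$. These are classes $\kappa_\pm$ on $Z_J$ with odd Seiberg--Witten invariants, and $\kappa_+-\kappa_-=2lT$ with $l\ge4k$. Their moduli spaces have dimension zero, since $\kappa_0\cdot T=T\cdot T=0$.

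Bauer \cite[Proposition 4.5]{bauer} proved that the Bauer--Furuta invariant of a connected sum of two manifolds is nonzero if each summand has $b_1=0$, $b^+\equiv3\pmod4$, and an odd Seiberg--Witten invariant in dimension zero. This applies to the classes $\kappa=\kappa_\pm+\kappa_1$ on $Z_J\cs Z_1$. A class $\kappa$ with nonzero Bauer--Furuta invariant satisfies the adjunction inequality
$$
|\kappa\cdot\Sigma|+\Sigma\cdot\Sigma\ \le\ 2g-2
$$
for every connected surface $\Sigma$ of genus $g>0$ with $\Sigma\cdot\Sigma\ge0$; see \cite[\S3]{MMP}. Applying it to both classes gives $8k\,|T\cdot\Sigma|\le2(2g-2)$. So any such surface with $T\cdot\Sigma\ne0$ has genus greater than $2k$.

Suppose that infinitely many of the $L_k$ had diffeomorphic exteriors. A compact manifold has only finitely many double covers, so infinitely many of the $V_k$ would be diffeomorphic, preserving orientation, to a single manifold $V$. By Proposition~\ref{P:link}, $V$ carries a class of positive square, namely $u+nT$ for large $n$. Hence $H_2(V;\mathbb Q)$ is spanned by finitely many connected surfaces of positive square and positive genus. Fix such a collection. Whenever $V\cong V_k$, one of its members must have nonzero intersection number with $T$, because $u\cdot T=1$. That member has genus greater than $2k$, which is impossible for large $k$.

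So infinitely many of the exteriors are pairwise non-diffeomorphic, and the corresponding $L_k$ form the required family. \qed

\end{document}
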